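\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}

\newcommand{\f}{\mathbf f}
\newcommand{\B}{\mathbf B}
\newcommand{\U}{\mathbf U}
\newcommand{\E}{\mathbf E}
\newcommand{\Z}{\mathbf Z}
\newcommand{\A}{\mathbb A}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathbb D}
\newcommand{\KK}{\mathcal K}
\newcommand{\Q}{\bar{\mathbb Q}_l}
\newcommand{\ic}{\mathrm{ic}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Canonical bases and varieties of complexes]{Canonical bases and the intersection cohomology of varieties of complexes}
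\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Canonical basis, canonical topological basis, modified quantum algebra, derived Hall algebra, intersection cohomology}
\subjclass{17B37; 16G20; 14F43}

\begin{document}

\begin{abstract}
For an arbitrary quiver, intersection complexes on varieties of complexes of representations are shown to form a canonical basis, with positivity, for the sheaf-theoretic dual of the derived Hall algebra. For two-term complexes in types ADE this basis is Lusztig's canonical topological basis. This gives a topological formula for its coefficients, and hence for the canonical basis of the modified quantum algebra.
\end{abstract}

\maketitle

\section{Introduction}

Let $\f$ be Lusztig's algebra of symmetric type and $\dot\U$ the modified quantum algebra, with canonical bases $\B$ and $\dot\B$. The elements of $\B$ are intersection complexes on varieties of quiver representations. In type $A$, the elements of $\dot\B$ are intersection complexes on products of two flag varieties \cite{BLM}. For other types, Li \cite{Li}, building on Zheng \cite{Zh}, replaced varieties by localized categories of sheaves on pairs of framed representations.

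Lusztig had earlier suggested a route that stays with varieties. In finite type, $\dot\B$ is determined by the \emph{canonical topological basis} of a completion of $\f\otimes\f$, and in \cite[30.2.2]{L93} he proposed a topological interpretation of the coefficients of that basis. He has recently deduced their positivity, a weak form of the proposal, from work of Fang and He; see \cite{L26, FH1}.

In this paper we find such an interpretation. We let a pair of representations and a morphism between them vary together. The construction applies to every quiver and to complexes of every length. It takes values in a completed Grothendieck group $\KK$ whose elements define functions on the bounded derived category of the quiver.

\begin{thm}\label{all}
For any finite quiver the following hold.
\begin{enumerate}
\item The intersection complexes of Section~\ref{varieties} have stalks that depend, up to an explicit shift, only on the quasi-isomorphism class of a complex. They define a topological basis $\{Y(P)\}$ of $\KK$.
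\item This basis is characterized by an involution and a degree condition. Its transition coefficients lie in $\N[v^{-1}]$.
\item The coproduct dual to the derived Hall product has structure constants in $\N[v,v^{-1}]$ in this basis.
\end{enumerate}
For a quiver of type ADE and two-term complexes the following hold as well.
\begin{enumerate}\setcounter{enumi}{3}
\item The $Y(P)$ attached to pairs of orbits form Lusztig's canonical topological basis. Its coefficients in PBW bases are local intersection cohomology polynomials, and odd cohomology vanishes. The same complexes compute $\dot\B$.
\item Right multiplication by $\B\otimes\B$ has structure constants in $\N[v,v^{-1}]$ in the canonical topological basis.
\item The formula in which the two representations are held fixed, which is my reading of Lusztig's proposal, is true for open orbits. It is false in general as soon as the graph has an edge.
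\end{enumerate}
\end{thm}

The proofs rest on an explicit slice (Lemma~\ref{slice}), which removes an acyclic piece from a complex. Verdier duality then becomes a sum over all differentials, and for two-term complexes this sum is the quasi-$R$-matrix. Identifying a basis by duality and point counting is the method of Kazhdan--Lusztig \cite{KL} and Lusztig \cite{L90}.

The closest earlier work concerns graded quiver varieties. For Dynkin quivers, Hernandez and Leclerc \cite{HL} identified To\"en's derived Hall algebra \cite{To} with a quantum Grothendieck ring, which has a positive canonical basis by \cite{Na, VV}. So for Dynkin quivers a basis with the properties in (2) and (3) was already known. The link between strata of those varieties and objects of the derived category is due to Keller--Scherotzke \cite{KS}; see also \cite{SS}. These results are not used below.

We do not realize the multiplication of $\dot\U$. Its positivity is due to Webster \cite{We} in types ADE and to Fang--He \cite{FH2} in general. We also make no claim about $\dot\B$ outside finite type, where the complexes $Y(P)$ need not come from $\f\otimes\f$ (Remark~\ref{kronecker}).

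\setcounter{tocdepth}{1}
\tableofcontents

\section{Preliminary, I}

This section fixes the algebraic notation, following \cite{L93, L26}. Here $(I,\cdot)$ is a symmetric Cartan datum of finite type and $\A=\mathbb Z[v,v^{-1}]$.

\subsection{Quasi-$R$-matrix}
The algebra $\f=\bigoplus_{\nu\in\N[I]}\f_\nu$ has generators $\theta_i$, a bar involution, and an anti-automorphism $\sigma$ fixing each $\theta_i$. One has $\sigma(\B)=\B$. Let $(\,,)$ be Lusztig's form, with $(\theta_i,\theta_i)=(1-v^{-2})^{-1}$, and let $\{b^*\}$ be the basis dual to $\B$. Put $\tr\nu=\sum_i\nu_i$.

Let $\widehat F$ be the product, over all $\nu,\nu'$, of the $\A$-spans of $\B_\nu\otimes\B_{\nu'}$. It is an algebra under factorwise multiplication. By \cite[24.1.6]{L93} it contains
\[
\Theta=\sum_\nu(-v)^{\tr\nu}\sum_{b\in\B_\nu}b\otimes b^*.
\]
By \cite[1.2.10]{L93}, $\overline{(\bar x,\bar y)}=(-v)^{-\tr\nu}v^{-\nu\cdot\nu/2}(x,\sigma y)$ for $x,y\in\f_\nu$. Hence
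\begin{equation}\label{thetabar}
\overline\Theta=\sum_\nu v^{\nu\cdot\nu/2}\sum_{b\in\B_\nu}b\otimes\sigma(b^*).
\end{equation}

\subsection{Canonical topological basis}\label{top}
For $b_1,b_1'\in\B$ there is a unique element
\[
X=X_{b_1,b_1'}=\sum_{b_2,b_2'\in\B}p_{b_1,b_1';b_2,b_2'}\;b_2\otimes b_2'\ \in\widehat F
\]
such that $\Theta\overline X=X$, $p_{b_1,b_1';b_1,b_1'}=1$, and all other coefficients lie in $v^{-1}\mathbb Z[v^{-1}]$; see \cite[30.1.3]{L93} and \cite[2.1]{L26}. These elements form the canonical topological basis.

Let $\Lambda_\lambda$ be the simple module with dominant highest weight $\lambda$. Let $\eta_\lambda$ and $\tilde\eta_\lambda$ be its highest and lowest canonical basis vectors, and let $\B(\lambda)=\{b\mid b^-\eta_\lambda\ne0\}$. For $b\in\B(\lambda)$, define $b^\lambda\in\B$ by $b^-\eta_\lambda=(b^\lambda)^+\tilde\eta_\lambda$. By \cite[25.2.1]{L93} and \cite[Theorem 3.4]{L26}, for $a\in\B(\lambda)$ and $b\in\B(\mu)$ the element $a\diamondsuit_{\mu-\lambda}b$ of $\dot\B$ satisfies, in ${}^\omega\Lambda_\lambda\otimes\Lambda_\mu$,
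\begin{equation}\label{udot}
(a\diamondsuit_{\mu-\lambda}b)(\xi_{-\lambda}\otimes\eta_\mu)
=\sum_{c\in\B(\lambda),\,d\in\B(\mu)}p_{a^\lambda,b^\mu;c^\lambda,d^\mu}\;c^+\xi_{-\lambda}\otimes d^-\eta_\mu .
\end{equation}
As $\lambda$ and $\mu$ vary, these identities determine $\dot\B$.

\section{Preliminary, II}

\subsection{Mixed complexes}
Varieties are defined over $\mathbb F_q$, and we fix $q^{1/2}\in\Q$. Let a connected group $G$ act on a variety $X$. We work with mixed constructible complexes on the stack $[G\backslash X]$. Perversity and Verdier duality $\D$ are those of the stack. Put $\{1\}=[1](1/2)$. For a smooth, geometrically irreducible, $G$-stable locally closed subvariety $S$, let $\ic(S)$ be the intermediate extension of $\Q\{\dim S-\dim G\}$ from $S$. It is self-dual and pure of weight $0$.

Let $K_G(X)$ be the Grothendieck group, with $v$ acting by $\{-1\}$. It is a free $\A$-module on the set $\mathcal P_G(X)$ of simple perverse sheaves of weight $0$. We write $\chi$ for the Frobenius trace function on $X(\mathbb F_{q^n})$. It is $\A$-linear when $v$ acts by $-q^{n/2}$. Identities between functions are always meant for every $n$, with this value of $v$.

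We use the following standard facts.
\begin{enumerate}
\item[(a)] An element of $K_G(X)$ is determined by its trace functions \cite[1.1.2]{La}.
\item[(b)] If $L$ is pure of weight $0$, then ${}^pH^jL$ is pure of weight $j$, and $L$ is geometrically a direct sum of shifted simple perverse sheaves \cite[5.3.8, 5.4.4, 5.4.5]{BBD}. The coefficient of $v^jP$ in $[L]$ is therefore the multiplicity of $P(-j/2)$ in ${}^pH^jL$. In particular, $[L]$ has coefficients in $\N[v,v^{-1}]$.
\item[(c)] If $s$ is smooth of relative dimension $e$, then $s^*\{e\}$ preserves perversity and purity, and commutes with $\D$ and with intermediate extension. If the fibers are nonempty and geometrically connected, it also preserves simplicity \cite[4.2]{BBD}.
\item[(d)] Suppose that a central subgroup $\mathbb G_m\subset G$ contracts an affine variety $X$ to its fixed locus, with inclusion $\iota$ and projection $\pi$. Then $\iota^*\simeq\pi_*$ and $\iota^!\simeq\pi_!$ \cite{Sp, Br}.
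\item[(e)] Let $\mathbb G_m$ act linearly on a closed subvariety of a vector space. Let $j$ be the inclusion of the attracting set and $p$ its projection to the fixed locus. Then $p_!j^*$ preserves purity and weight of equivariant complexes \cite[Theorem 8]{Br}.
\end{enumerate}

\subsection{Hall algebra}\label{hall}
Let $\Omega$ be a finite quiver with vertex set $I$ and arrows $h:h'\to h''$. For an $I$-graded space $V$ of dimension $\nu$, put
\[
\E_\nu=\bigoplus_h\Hom(V_{h'},V_{h''}),\qquad G_\nu=\prod_i\mathrm{GL}(V_i).
\]
The Euler form is $\la\nu,\nu'\ra=\sum_i\nu_i\nu_i'-\sum_h\nu_{h'}\nu'_{h''}$. The Hall algebra consists of the finitely supported functions on isomorphism classes of representations over $\mathbb F_{q^n}$. Its product and bilinear form are
\[
(\phi\psi)(M)=\sum_{W\subset M}v^{\la M/W,W\ra}\phi(M/W)\psi(W),\qquad
(\phi,\psi)=\sum_{[M]}\frac{\phi(M)\psi(M)}{|\Aut M|}.
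\]

Suppose that $\Omega$ is of type ADE. By \cite{Ri, Gr, L90}, the assignment $\theta_i\mapsto v1_{S_i}$ identifies the specialization of the $\A$-form of $\f$ with the Hall algebra, compatibly with the forms. The basis $\B_\nu$ consists of elements $b(O)$ indexed by the orbits $O\subset\E_\nu$, and $b(O)$ specializes to $\chi(\ic(O))$. Write $\mathcal H^j_x(\overline S)$ for local intersection cohomology, placed in degree $0$ on $S$. Then
\begin{equation}\label{pbw}
b(O)=\sum_{O'}v^{\dim O'-\dim O}\sum_j\dim\mathcal H^j_{x'}(\overline O)\,v^j\;E_{O'},
\end{equation}
where $x'\in O'$ and $\{E_{O'}\}$ is the PBW basis attached to $\Omega$.

\section{Varieties of complexes}\label{varieties}

In Sections~\ref{varieties}--\ref{coproduct} the quiver $\Omega$ is arbitrary.

\subsection{Rank strata}
Let $\nu=(\nu^j)_{j\in\mathbb Z}$ be a finitely supported sequence in $\N[I]$, and choose spaces $V^j$ of dimension $\nu^j$. Put $\E_\nu=\prod_j\E_{\nu^j}$, $G_\nu=\prod_jG_{\nu^j}$, and
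\[
\Z_\nu=\{(x,d)\mid x\in\E_\nu,\ \ d^j:V^j\to V^{j+1},\ \ dx=xd,\ \ d^2=0\},
\]
where each $d^j$ is $I$-graded. Its points are complexes of representations. Let $\iota:\E_\nu\to\Z_\nu$ be the locus $d=0$, and let $\pi:\Z_\nu\to\E_\nu$ forget $d$.

For a sequence $\rho$, let $\Z_\nu^\rho$ be the locus where each $d^j$ has rank $\rho^j$. On this locus the cohomology has dimension $\eta=\nu-\hat\rho$, where $\hat\rho^j=\rho^{j-1}+\rho^j$. Note that $\hat\rho$ determines $\rho$. Put
\[
\varepsilon(\nu)=\sum_{j>k}(-1)^{j-k+1}\la\nu^j,\nu^k\ra .
\]
Adding $\delta\in\N[I]$ to both $\eta^m$ and $\eta^{m+1}$ increases $\varepsilon(\eta)$ by
\begin{equation}\label{step}
\la\delta,\eta^m\ra+\la\eta^{m+1},\delta\ra+\la\delta,\delta\ra .
\end{equation}

\begin{lem}\label{stratum}
Taking cohomology defines a smooth surjective morphism
\[
H_\rho:[G_\nu\backslash\Z_\nu^\rho]\to[G_\eta\backslash\E_\eta]
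\]
with geometrically irreducible fibers of dimension $\varepsilon(\eta)-\varepsilon(\nu)$.
\end{lem}

\begin{proof}
The differentials of rank $\rho$ form a single $G_\nu$-orbit. Fix one of them. It gives a filtration of $V^j$ with successive quotients $J^{j-1},H^j,J^j$, where $J^j=\operatorname{im}d^j$. An element $x$ commutes with $d$ if and only if it preserves these filtrations and acts in the same way on the two copies of each $J^j$. Such elements form a vector space, which maps linearly onto $\E_\eta$. The stabilizer of $d$ has the same description and maps onto $G_\eta$ with connected kernel. The relative dimension is therefore
\[
-\sum_j\bigl(\la\rho^j,\rho^j\ra+\la\rho^j,\eta^j\ra+\la\eta^j,\rho^{j-1}\ra+\la\rho^j,\rho^{j-1}\ra\bigr).
\]
By repeated use of \eqref{step}, this is $\varepsilon(\eta)-\varepsilon(\nu)$.
\end{proof}

\subsection{Slice}
Fix $m$ and decompositions $V^m=K\oplus J$ and $V^{m+1}=J\oplus C$, with $\dim J=\delta$. Let $\nu_-$ be the dimension of the sequence obtained by replacing $V^m,V^{m+1}$ by $K,C$. Let $T\subset\Z_\nu$ be the locus where
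\[
d^m(k,u)=(u,gk)\quad\text{for some } g\in\Hom(K,C).
\]
Put $R=\bigoplus_h\bigl(\Hom(J_{h'},K_{h''})\oplus\Hom(C_{h'},J_{h''})\oplus\Hom(J_{h'},J_{h''})\bigr)$.

\begin{lem}\label{slice}
There is an isomorphism $T\simeq\Z_{\nu_-}\times R$. A complex in $T$ and its projection to $\Z_{\nu_-}$ have canonically isomorphic cohomology. The morphisms
\[
[G_\nu\backslash\Z_\nu]\xleftarrow{\ s_1\ }T\xrightarrow{\ s_2\ }[G_{\nu_-}\backslash\Z_{\nu_-}]
\]
are smooth, and $\dim s_2-\dim s_1=\varepsilon(\nu_-)-\varepsilon(\nu)$. The image of $s_1$ is the locus $\operatorname{rank}d^m\ge\delta$.
\end{lem}

\begin{proof}
Write $d^mx^m=x^{m+1}d^m$ in blocks. It says that
\[
x^m(k,u)=(ak+su,\ tgk+eu),\qquad x^{m+1}(u,c)=(eu+tc,\ gsu+a'c),
\]
where $ga=a'g$ and $(s,t,e)\in R$ is arbitrary. The equations $d^md^{m-1}=0=d^{m+1}d^m$ say that $d^{m-1}$ has image in $\ker g\subset K$ and that $d^{m+1}$ kills $J\oplus gK$. Given this, $d^{m-1}$ and $d^{m+1}$ commute with $x$ if and only if they do so after $x^m,x^{m+1}$ are replaced by $a,a'$. This proves $T\simeq\Z_{\nu_-}\times R$. The formulas also show that $\ker d^m=\ker g$ and $\coker d^m=\coker g$ as representations, which gives the claim on cohomology.

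The morphism $s_2$ is clearly smooth. Consider the action map
\[
G_\nu\times\Hom(K,C)\to\Hom(V^m,V^{m+1}).
\]
It is a submersion: varying $g$ gives the block $K\to C$, and the Lie algebra gives the other three blocks. Its image is the locus of rank at least $\delta$. Its base change to $\Z_\nu$ is $G_\nu\times T\to\Z_\nu$. So $s_1$ is smooth and has the stated image. Finally,
\[
\dim s_2-\dim s_1=\dim R-\sum_i\delta_i(\dim K_i+\dim C_i+\delta_i),
\]
and this is $\varepsilon(\nu_-)-\varepsilon(\nu)$ by \eqref{step}.
\end{proof}

\subsection{Complex $P_r$}
Let $P\in\mathcal P_{G_\eta}(\E_\eta)$, let $r$ be a finitely supported sequence in $\N[I]$, and put $\nu=\eta+\hat r$. Define $P_r$ to be the intermediate extension of
\[
H_r^*P\{\varepsilon(\eta)-\varepsilon(\nu)\}
\]
from $\Z_\nu^r$ to $\Z_\nu$. By (c) and Lemma~\ref{stratum}, it is simple of weight $0$ and $\D(P_r)=(\D P)_r$. Distinct pairs $(P,r)$ give non-isomorphic complexes. We put $P_r=0$ if $r$ has a negative entry.

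\begin{prop}\label{local}
Let $A\in\Z_\nu^\rho$ have cohomology $H(A)$. Compatibly with Frobenius, there is an isomorphism of stalks
\[
(P_r)_A\simeq(\iota^*P_{r-\rho})_{H(A)}\{\varepsilon(\nu-\hat\rho)-\varepsilon(\nu)\}.
\]
\end{prop}

\begin{proof}
In the setting of Lemma~\ref{slice}, let $r_-$ be obtained from $r$ by subtracting $\delta$ from $r^m$. We claim that
\[
s_1^*P_r\{\dim s_1\}\simeq s_2^*P_{r_-}\{\dim s_2\}.
\]
If $\delta\not\le r^m$, both sides vanish, because ranks do not increase under specialization. Otherwise both sides are intermediate extensions from $\Z_{\nu_-}^{r_-}\times R$. On that subvariety both are the perverse pull-back of $P$ under the cohomology map, by Lemma~\ref{slice}. This proves the claim.

Now take $\delta=\rho^m$. After a change of basis, $A$ is a point of $T$ with $g=0$. Doing this for each $m$ in turn replaces $A$ by $H(A)$ and $r$ by $r-\rho$.
\end{proof}

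\begin{prop}\label{pure}
The complex $\iota^*P_r$ is pure of weight $0$, and $\iota^!P_r\simeq\pi_!P_r$. We have $\iota^*P_0=P$. If $r\neq0$, then $\iota^*P_r$ lies in perverse degrees $\le-1$.
\end{prop}

\begin{proof}
Let $z\in\mathbb G_m$ act on $V^j$ by $z^j$. This fixes $x$ and multiplies $d$ by $z$, so (d) applies. The functor $\iota^*$ preserves weights $\le0$ and $\pi_*$ preserves weights $\ge0$. Hence $\iota^*P_r\simeq\pi_*P_r$ is pure. If $r\ne0$, the locus $d=0$ is disjoint from $\Z_\nu^r$, and the degree bound follows from the defining property of intermediate extension.
\end{proof}

\section{Canonical basis}

\subsection{Group $\KK$}
Put $\KK=\KK(\Omega)=\prod_\nu K_{G_\nu}(\E_\nu)$. Let $j_\rho:\Z_\nu^\rho\to\Z_\nu$ be the inclusion. For $y=(y_\nu)\in\KK$, define
\[
\tilde y_\nu=\sum_\rho v^{\varepsilon(\nu)-\varepsilon(\nu-\hat\rho)}\,j_{\rho!}H_\rho^*\,y_{\nu-\hat\rho}\ \in K_{G_\nu}(\Z_\nu),
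\qquad \Psi(y)_\nu=\D\,\pi_!\,\tilde y_\nu .
\]
The sum is finite, and $\Psi:\KK\to\KK$ is antilinear in $v$.

The category of representations of $\Omega$ is hereditary, so an object $A$ of its bounded derived category is determined by $H(A)$. If $H(A)$ has dimension $\eta$, put
\[
\phi_y(A)=v^{-\varepsilon(\eta)}\chi(y_\eta)(H(A)).
\]
Thus $y$ defines a function on the derived category, and
\begin{equation}\label{trace}
\chi(\tilde y_\nu)(A)=v^{\varepsilon(\nu)}\phi_y(A)\qquad\text{for } A\in\Z_\nu .
\end{equation}

Let $\mathcal P=\bigsqcup_\eta\mathcal P_{G_\eta}(\E_\eta)$. Let $\KK_-\subset\KK$ consist of the elements all of whose coefficients with respect to $\mathcal P$ lie in $v^{-1}\mathbb Z[v^{-1}]$. For $P\in\mathcal P_{G_\eta}(\E_\eta)$, put
\[
Y(P)=\sum_r[\iota^*P_r]\in\KK .
\]
By Proposition~\ref{local} and (a),
\begin{equation}\label{extend}
\widetilde{Y(P)}_\nu=
\begin{cases}
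[P_r]&\text{if }\nu=\eta+\hat r\text{ with } r\ge0,\\
0&\text{if there is no such } r.
\end{cases}
\end{equation}

\begin{thm}\label{canonical}
\begin{enumerate}
\item Each $y\in\KK$ is uniquely a sum $\sum_Pc_PY(P)$ with $c_P\in\A$, in which finitely many $P$ of each dimension occur.
\item The coefficients of $Y(P)-[P]$ lie in $v^{-1}\N[v^{-1}]$.
\item We have $\Psi Y(P)=Y(\D P)$, and $\Psi$ is an involution.
\item If $y_P\in[P]+\KK_-$ and $y_{\D P}\in[\D P]+\KK_-$ are exchanged by $\Psi$, then $y_P=Y(P)$.
\end{enumerate}
\end{thm}

\begin{proof}
The element $Y(P)-[P]$ has components only in dimensions larger than that of $P$. This gives (1). Part (2) follows from Proposition~\ref{pure} and (b). By \eqref{extend} and Proposition~\ref{pure}, the components of $\Psi Y(P)$ are the classes of
\[
\D\pi_!P_r\simeq\D\iota^!P_r\simeq\iota^*(\D P)_r .
\]
So $\Psi Y(P)=Y(\D P)$. Each component of $\Psi(y)$ depends on finitely many components of $y$, so $\Psi^2=1$ by (1).

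For (4), the elements $z=y_P-Y(P)$ and $z'=y_{\D P}-Y(\D P)$ lie in $\KK_-$ and are exchanged by $\Psi$. Suppose that they are not both zero. Choose $\nu$ of least total dimension with $(z_\nu,z'_\nu)\ne0$. Only $\rho=0$ contributes to $\tilde z_\nu$, so $z'_\nu=\D z_\nu$. The left side involves only negative powers of $v$ and the right side only positive powers. Hence both vanish, a contradiction.
\end{proof}

This proves Theorem~\ref{all}\,(1) and (2).

\section{Hall coproduct}\label{coproduct}

Let $A,B$ be objects of the derived category. For $\xi\in\Hom(A,B[1])$, let $B\to C_\xi\to A\xrightarrow{\xi}B[1]$ be a triangle. For a function $\phi$ on isomorphism classes, put
\[
(\Delta\phi)(A,B)=\prod_{k\ge1}|\Hom(A,B[k])|^{(-1)^k}\sum_{\xi\in\Hom(A,B[1])}\phi(C_\xi).
\]
Up to rescaling the basis and twisting by the Euler form, $\Delta$ is the transpose of To\"en's derived Hall product \cite{To}. We regard $\Delta\phi$ as a function on the derived category of $\Omega\sqcup\Omega$. For that quiver the variety of complexes is $\Z_{\nu'}\times\Z_{\nu''}$, and $\varepsilon$ is $\varepsilon(\nu')+\varepsilon(\nu'')$.

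\begin{thm}\label{positive}
There is a unique $\A$-linear map $\Delta:\KK(\Omega)\to\KK(\Omega\sqcup\Omega)$ such that $\phi_{\Delta y}=\Delta\phi_y$. In the expansion
\[
\Delta Y(P)=\sum_{P'}c_{P'}Y(P'),
\]
every $c_{P'}$ lies in $\N[v,v^{-1}]$.
\end{thm}

\begin{proof}
Uniqueness follows from (a). Let $V=V'\oplus V''$ have dimension $\nu=\nu'+\nu''$, and let $\mathbb G_m$ scale $V''$. The fixed locus in $\Z_\nu$ is $\Z_{\nu'}\times\Z_{\nu''}$. The attracting set consists of the complexes in which $V''$ is a subcomplex of representations. Let $\Res=p_!j^*$ be as in (e).

For $A\in\Z_{\nu'}$ and $B\in\Z_{\nu''}$, let $\mathcal C$ be the total complex of
\[
\bigoplus_i\Hom^\bullet(A_i,B_i)\longrightarrow\bigoplus_h\Hom^\bullet(A_{h'},B_{h''}),
\]
where the arrow is the commutator with $x$ and the two columns have degrees $0$ and $1$. The standard resolution of quiver representations gives $H^k(\mathcal C)=\Hom(A,B[k])$.

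The space $\mathcal C^1$ consists of the possible off-diagonal blocks of $d$ and $x$, and the equations of $\Z_\nu$ are the cocycle condition. So the fiber of $p$ over $(A,B)$ is the space $Z^1(\mathcal C)$ of cocycles. A cocycle of class $\xi$ gives a complex isomorphic to $C_\xi$ in the derived category. Moreover,
\[
\dim Z^1(\mathcal C)=N+\sum_{k\ge2}(-1)^k\dim H^k(\mathcal C),\qquad N=\sum_{k\ge1}(-1)^{k+1}\dim\mathcal C^k,
\]
and $N$ depends only on $\nu'$ and $\nu''$. The trace formula and \eqref{trace} now give
\[
\chi(\Res\,\tilde y_\nu)(A,B)=v^{\varepsilon(\nu)+2N}(\Delta\phi_y)(A,B).
\]

Put $e=\varepsilon(\nu')+\varepsilon(\nu'')-\varepsilon(\nu)-2N$, and define $(\Delta y)_{\nu',\nu''}=v^e\iota^*\Res\,\tilde y_\nu$. The last identity, at complexes with zero differential, gives $\phi_{\Delta y}=\Delta\phi_y$. At arbitrary complexes, together with \eqref{trace} and (a), it gives
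\[
\widetilde{\Delta y}_{\nu',\nu''}=v^e\,\Res\,\tilde y_\nu .
\]

Take $y=Y(P)$. By \eqref{extend} and (e), the right side is the class of a pure complex of weight $0$. By \eqref{extend}, the left side is $\sum c_{P'}[P'_{r'}]$, a combination of distinct simple perverse sheaves of weight $0$. By (b), its coefficients lie in $\N[v,v^{-1}]$. A given $P'$ occurs in this sum, with $r'=0$, when $(\nu',\nu'')$ is its dimension.
\end{proof}

This proves Theorem~\ref{all}\,(3).

\section{ADE case}

From now on $\Omega$ is of type ADE, and complexes are concentrated in degrees $0$ and $1$. We write $(\nu,\nu')$ for the two dimensions. Then $\Z_{\nu,\nu'}$ is the variety of morphisms $f:M\to N$, and $\varepsilon=\la\nu',\nu\ra$. Let $\KK'$ be the product of the corresponding factors of $\KK$. The definitions of $\tilde y$ and $\Psi$, and Theorem~\ref{canonical} with its proof, apply to $\KK'$ unchanged.

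For orbits $O_1,O_1'$ and $r\in\N[I]$, put
\[
S_r(O_1,O_1')=\{f:M\to N\mid\operatorname{rank}f=r,\ \ker f\in O_1,\ \coker f\in O_1'\}.
\]
It is smooth and irreducible by Lemma~\ref{stratum}. If $P=\ic(O_1\times O_1')$, then $P_r=\ic(S_r(O_1,O_1'))$.

Define an $\A$-linear embedding $\gamma:\widehat F\to\KK'$, degree by degree, by
\[
\gamma\bigl(b(O)\otimes\sigma b(O')\bigr)=[\ic(O\times O')].
\]
We abbreviate $X_{b(O_1),\sigma b(O_1')}$ to $X_{O_1,O_1'}$, and label its coefficients $p_{O_1,O_1';O_2,O_2'}$ in the same way.

\begin{thm}\label{main}
We have $\gamma(X_{O_1,O_1'})=Y(\ic(O_1\times O_1'))$. Thus the coefficient of $v^{-k}$ in $p_{O_1,O_1';O_2,O_2'}$ is the multiplicity of $\ic(O_2\times O_2')[k]$ in the semisimple complex
\[
\ic\bigl(S_r(O_1,O_1')\bigr)\big|_{f=0}.
\]
Here $r$ is the common difference of the dimension vectors of $O_2,O_1$ and of $O_2',O_1'$. The coefficient is zero if there is no such $r\in\N[I]$.
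\end{thm}

\begin{proof}
Let $x\in\widehat F$ and $F=\chi(\gamma x)$. By Section~\ref{hall}, $F$ is the specialization of $(1\otimes\sigma)x$. The tensor $\sum_bb\otimes b^*$ does not depend on the choice of basis, so it specializes to $\sum_{[J]}|\Aut J|\,1_J\otimes1_J$. Since $\sigma$ reverses products, \eqref{thetabar} gives
\[
\chi(\gamma(\overline\Theta x))=\sum_{[J]}v^{\la J,J\ra}|\Aut J|\;(1_J\otimes1)\,F\,(1\otimes1_J).
\]

Evaluate this at $(M,N)$. A morphism $f:M\to N$ is the same as subrepresentations $K\subset M$ and $J\subset N$ together with an isomorphism $M/K\simeq J$. With $C=N/J$, the power of $v$ attached to these data has exponent
\[
\la J,J\ra+\la J,K\ra+\la C,J\ra=\la N,M\ra-\la C,K\ra .
\]
Hence
\[
\chi(\gamma(\overline\Theta x))(M,N)=\sum_{f:M\to N}v^{\la N,M\ra-\la\coker f,\ker f\ra}F(\ker f,\coker f).
\]
The right side is the trace function of $\pi_!\widetilde{\gamma x}$. By (a), $\gamma(\overline\Theta x)=\pi_!\widetilde{\gamma x}$.

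We have $\D\gamma(x)=\gamma(\bar x)$, because each $\ic(O\times O')$ is self-dual. Therefore
\[
\Psi\gamma(x)=\gamma(\Theta\bar x).
\]
So $\gamma(X_{O_1,O_1'})$ is fixed by $\Psi$ and lies in $[\ic(O_1\times O_1')]+\KK_-$. Theorem~\ref{canonical}\,(4) gives the first claim. The second follows from Proposition~\ref{pure} and (b).
\end{proof}

\begin{cor}\label{stalk}
Let $S=S_r(O_1,O_1')$, and let $z$ be the zero morphism from a point of $O_2$ to a point of $O_2'$. The coefficient of $E_{O_2}\otimes\sigma(E_{O_2'})$ in $X_{O_1,O_1'}$ is
\[
v^{\dim O_2+\dim O_2'-\dim S}\sum_j\dim\mathcal H^j_z(\overline S)\,v^j .
\]
The local intersection cohomology of $\overline S$ vanishes in odd degrees at every point.
\end{cor}

\begin{proof}
For the first claim, take stalks in the decomposition of Theorem~\ref{main} and use \eqref{pbw}. Now $E_O$ specializes to $v^{\dim G_\nu-\dim O}1_O$. Taking traces in Theorem~\ref{main}, we find that the alternating trace of Frobenius on $\mathcal H^\bullet_z(\overline S)$ is
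\[
\sum_j\dim\mathcal H_z^j(\overline S)\,(-q^{1/2})^j .
\]
This trace does not depend on the choice of $q^{1/2}$, so the terms with $j$ odd vanish. Proposition~\ref{local} extends the vanishing to all points.
\end{proof}

Substituting Theorem~\ref{main} in \eqref{udot} expresses the coefficients that determine $\dot\B$ as multiplicities in restrictions of the complexes $\ic(S)$. This proves Theorem~\ref{all}\,(4). The next result is Theorem~\ref{all}\,(5).

\begin{thm}\label{right}
For $b,b'\in\B$, the coefficients in
\[
X_{O_1,O_1'}\cdot(b\otimes b')=\sum_{O,O'}c_{O,O'}X_{O,O'}
\]
lie in $\N[v,v^{-1}]$.
\end{thm}

\begin{proof}
Write $b=b(U)$ and $b'=\sigma b(U')$, where $U$ and $U'$ are orbits of dimension vectors $\mu$ and $\mu'$. Let $y$ be the image of the left side under $\gamma$, and put $P=\ic(O_1\times O_1')$. We need only consider pairs $(\nu,\nu')$ for which some $P_r$ lives on $\Z_{\nu-\mu,\nu'-\mu'}$, since the other $c_{O,O'}$ vanish for degree reasons.

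Let $\widetilde\Z$ be the variety of morphisms $f:M\to N$ in $\Z_{\nu,\nu'}$, together with subrepresentations $W\subset\ker f$ of dimension $\mu$ and $W'\supset\operatorname{im}f$ of codimension $\mu'$. The projection $t:\widetilde\Z\to\Z_{\nu,\nu'}$ is proper. Let $s$ be the morphism of quotient stacks that records $M/W\to W'$, $W$ and $N/W'$. It is smooth, because the two extensions are subject to no condition. By Deligne's theorem,
\[
L=t_!s^*\bigl(P_r\boxtimes\ic(U)\boxtimes\ic(U')\bigr)\{-\la\nu-\mu,\mu\ra-\la\mu',\nu'-\mu'\ra\}
\]
is pure of weight $0$.

Let $f$ have kernel $K$ and cokernel $C$, of dimensions $\kappa$ and $\kappa'$. Its rank is $\nu-\kappa=\nu'-\kappa'$. By Proposition~\ref{local}, the trace of $L$ at $f$ is
\[
v^e\sum_{W,W'}\chi(Y(P))(K/W,\,W'/\operatorname{im}f)\;\chi(\ic(U))(W)\;\chi(\ic(U'))(N/W'),
\]
where
\begin{align*}
e&=\la\nu-\mu,\mu\ra+\la\mu',\nu'-\mu'\ra+\la\nu'-\mu',\nu-\mu\ra-\la\kappa'-\mu',\kappa-\mu\ra\\
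&=\la\nu',\nu\ra-\la\kappa',\kappa\ra+\la\kappa-\mu,\mu\ra+\la\mu',\kappa'-\mu'\ra .
\end{align*}
By Theorem~\ref{main} and the definition of the Hall product, this trace equals $v^{\la\nu',\nu\ra-\la\kappa',\kappa\ra}\chi(y)(K,C)$. Hence $[L]=\tilde y_{\nu,\nu'}$ by (a). By \eqref{extend}, the $c_{O,O'}$ are coefficients of distinct simple perverse sheaves in such classes $[L]$. Now apply (b).
\end{proof}

\section{Relation with the proposal in \cite{L93}}

\subsection{Fixed representations}
Choose $M\in O_2$ and $N\in O_2'$, and put
\[
H=\{f\in\Hom_\Omega(M,N)\mid\ker f\in O_1,\ \coker f\in O_1'\}.
\]
Thus $H$ is the fiber of $S_r(O_1,O_1')$ over $(M,N)$. Lusztig's proposal is phrased in terms of subrepresentations of $M\oplus N$ near $M$, which are graphs of morphisms. I paraphrase it as follows; the earlier sections do not depend on this reading.
\begin{enumerate}
\item[(L)] The coefficients of $p_{O_1,O_1';O_2,O_2'}$ are the dimensions of the local intersection cohomology groups of $\overline H$ at $0$.
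\end{enumerate}
Since $H$ is stable under scaling, (L) implies that $p_{O_1,O_1';O_2,O_2'}\neq0$ if and only if $H\ne\emptyset$.

\begin{prop}\label{proposal}
If $O_2$ and $O_2'$ are open, then \textup{(L)} holds. More precisely,
\[
p_{O_1,O_1';O_2,O_2'}=v^{-\dim H}\sum_j\dim\mathcal H^j_0(\overline H)\,v^j,
\]
where the right side is $0$ if $H$ is empty. If the graph has an edge, then \textup{(L)} fails for some orbits, whichever degree-preserving bijections are used to label $\B$ by orbits.
\end{prop}

\begin{proof}
Suppose that $O_2$ and $O_2'$ are open. The open substack of $[G_{\nu,\nu'}\backslash\Z_{\nu,\nu'}]$ over $O_2\times O_2'$ is the quotient of $\Hom_\Omega(M,N)$ by the connected group $\Aut M\times\Aut N$. On it, $\ic(S_r(O_1,O_1'))$ restricts to $\ic(H)$. Among the complexes $\ic(O\times O')$, only $\ic(O_2\times O_2')$ has a nonzero stalk at $(M,N)$. The formula now follows from Theorem~\ref{main}.

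For the second claim, take an arrow $1\to2$ and the dimension vector $\nu=\nu'=(1,1)$ on its ends. Then
\[
\Z_{\nu,\nu'}=\{(x,x',f_1,f_2)\mid x'f_1=f_2x\}.
\]
Let $O_1=O_1'$ be the orbit of the simple representation $S_1$. The corresponding stratum is $\{x=f_1=0,\ f_2\ne0\}$. Its closure is a plane, which meets $f=0$ in the line $x=0$. So exactly one coefficient in this degree is nonzero. In agreement with this, Section~\ref{top} gives $v^{-1}\theta_2\theta_1\otimes\theta_2\theta_1$ for this component of $X_{\theta_1,\theta_1}$. But $H$ is nonempty for two pairs of orbits, namely $x=x'=0$ and $x=0\ne x'$.
\end{proof}

This proves Theorem~\ref{all}\,(6).

\begin{rem}
A coefficient can also be nonzero when $H$ is empty. Take the quiver $1\to2\leftarrow3$ with $\nu=\nu'=(1,1,1)$, and consider the stratum of isomorphisms. Let $M$ be the representation with both arrows equal to $1$, and let $a,b$ be the arrows of $N$. Over $M$, the closure of the stratum is the three-dimensional quadric cone $af_1=bf_3$. Its perverse intersection complex restricts on the plane $f=0$ to $\Q[3]\oplus\delta_0[1]$, where $\delta_0$ is the skyscraper sheaf at the origin. Hence $X_{1,1}$ contains
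\[
v^{-1}\,\theta_1\theta_3\theta_2\otimes(\theta_2\theta_1\theta_3+\theta_1\theta_3\theta_2).
\]
The second term belongs to a pair of non-isomorphic representations.
\end{rem}

\begin{rem}\label{kronecker}
For the Kronecker quiver, the coefficient of $\theta_1\theta_2\otimes\theta_1\theta_2$ in $\Theta$ is $(v^2-1)/(1+v^{-2})$. It is not in $\A$, so the definition in Section~\ref{top} does not apply. Theorems~\ref{canonical} and~\ref{positive} still hold. In dimension $\nu=\nu'=(1,1)$, the intersection complex of the stratum of isomorphisms restricts on $f=0$ to a complex with support $\{x\wedge x'=0\}$. Its class is not a combination of exterior products. This is why $\KK$ is built from all simple perverse sheaves on $\prod_j\E_{\nu^j}$.
\end{rem}

\end{document}
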